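\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\calX}{\mathcal{X}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Basilica reduction and irreducibility of iterates]
{Basilica reduction and the irreducibility of all iterates}
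\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=z^d+c$ be a polynomial over a number field $K$ whose critical orbit is infinite.
We prove that one explicit level of the preimage tree, independent of the root point $x_0\in K$,
decides whether the arboreal Galois group is transitive on every level.
We also prove that for all but finitely many $x_0\in K\smallsetminus f(K)$, none of the
polynomials $f^n(z)-x_0$ has more than $2d$ irreducible factors. It follows that the eventual
stability conjecture of Jones and Levy holds for $f$ outside finitely many forward orbits.
The same results hold for almost all monic cubic polynomials over $\ZZ$.
The proofs are unconditional. They use the roots of unity that appear in the preimage
tree after reduction at a prime where the critical point becomes periodic.
\end{abstract}

\maketitle

Fix a number field $K$, a polynomial $f\in K[z]$ of degree $d\geq 2$, and a point $x_0\in K$.
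Write $f^n$ for the $n$-th iterate of $f$, and $f^{-n}(y)$ for the set of solutions
of $f^n(z)=y$ in an algebraic closure $\Kbar$. The sets $f^{-n}(x_0)$ are the levels
of a tree rooted at $x_0$, in which each node $y$ lies directly above $f(y)$. The groups
\[ G_n:=\Gal\big(K(f^{-n}(x_0))/K\big) \quad\text{and}\quad G_\infty:=\varprojlim G_n \]
act on this tree, and $G_\infty$ is called the \emph{arboreal Galois group} of $(f,x_0)$.
Its study goes back to Odoni \cite{Odoni}. Apart from special cases,
$G_\infty$ is expected to have finite index in the corresponding group for a transcendental
root point; see \cite{Jones} and \cite[Section~5]{Trends}.

The first question to ask about this action is how many orbits it has, or equivalently,
how the polynomials $f^n(z)-x_0$ factor over $K$. The pair $(f,x_0)$ is \emph{stable} over $K$
if all of these polynomials are irreducible. It is \emph{eventually stable} if the number of
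their irreducible factors, counted with multiplicity, is bounded independently of $n$.
Jones and Levy \cite[Conjecture~1.2]{JL} conjectured that eventual stability holds whenever
$x_0$ is not periodic. Tucker and Zhu \cite{TZ} recently observed that certain pairs consisting of a power
map and a root of unity, such as $(z^6,-1)$, must also be excluded.
Eventual stability is necessary for $G_\infty$ to have finite index in the automorphism
group of the $d$-ary tree, and it appears as a separate hypothesis even in finite index theorems
that assume the $abc$ and Vojta conjectures, such as that of Bridy and Tucker \cite{BriTuc}.
It has been proved in several settings where a single prime forces a great deal of
ramification \cite{HJM,Ing,JL}. The work in \cite{DeMark} on the single family $z^2+1/m$,
rooted at $0$, shows how hard the question can be when there is no such prime.

The obstacle is that infinitely many levels must be controlled at once.
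For a \emph{fixed} $n$, the parameters at which the $n$-th iterate
first becomes reducible correspond to rational points on curves, and
much is known about them \cite{Chamberlin,Illig,Konig,KN}.
These methods give an exceptional set for each $n$, but they say nothing
about the union over all $n$; compare the discussion in \cite[Section~1]{KNR}.

This obstacle can disappear if $f$ is \emph{postcritically finite} (PCF), that is, if
all of its critical points have finite orbits.
For the basilica polynomial $z^2-1$, Ahmad, Benedetto, Cain, Carroll, and Fang \cite{Basilica}
proved that $G_\infty$ is as large as possible as soon as $G_5$ is.
Their Frattini argument was extended to many PCF maps in \cite{BGJT1};
see also \cite{Goksel} for finite tests for the stability of PCF quadratic polynomials.
No result of this kind holds for $f(z)=z^2+c$ with infinite critical orbit. Indeed, for $n\geq 2$,
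every root point of the form $x_0=f^n(0)-w^2$ makes $G_n$ act by even permutations on level $n$,
whereas by Hilbert's irreducibility theorem, most such points leave $G_{n-1}$ maximal.

In this paper we show that for such polynomials, a finite level nevertheless decides
\emph{transitivity}, uniformly in the root point. We then use this fact to bound the number of factors of all
iterates simultaneously. The source of the uniformity is a phenomenon found in
\cite[Section~1]{Basilica}: products of iterated preimages under $z^2-1$ yield
all $2$-power roots of unity. A polynomial with infinite critical orbit satisfies
no such identities, but its reductions can.

Accordingly, we say that $f$ has \emph{basilica reduction} if there are a prime $\ell\nmid d$
and a finite extension $L$ of $\QQ_\ell$ containing $K$ with the following property:
over $L$, the polynomial $f$ is affinely conjugate to a monic polynomial with integral coefficients
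whose reduction has the form $z^d+\bar c$, with $0$ periodic but not fixed.
We say that $f$ has \emph{no critical relations} if the points $f^i(v)$ are pairwise distinct
as $v$ ranges over the critical values of $f$ in $\Kbar$ and $i$ over the nonnegative integers.
Both conditions hold for
\begin{itemize}
\item every non-PCF polynomial that is conjugate over $\Kbar$ to some $z^d+c$, and in particular
every non-PCF quadratic polynomial, over any number field;
\item a set of monic cubic polynomials in $\ZZ[z]$ of density one.
\end{itemize}

\begin{mthm}
Let $K$ be a number field, and let $f\in K[z]$ be a polynomial of degree $d\geq 2$
with basilica reduction.
\begin{enumerate}
\item There is an explicit integer $N=N(f,K)$ such that for every $x_0\in K$,
the following are equivalent:
\begin{enumerate}
\item $f^n(z)-x_0$ is irreducible over $K$ for all $n\geq 1$.
\item $f^N(z)-x_0$ is irreducible over $K$.
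\end{enumerate}
\end{enumerate}
If in addition $f$ has no critical relations, then there is a finite set $E\subseteq K$
with the following properties.
\begin{enumerate}
\setcounter{enumi}{1}
\item Let $x_0\in K\smallsetminus E$, and let $g\in K[z]$ be an irreducible factor of $f(z)-x_0$
of degree at least $2$. Then for every $n\geq 0$, the polynomial $g\circ f^n$ has at most four
irreducible factors over $K$.
\item The pair $(f,x_0)$ is eventually stable over $K$ for every $x_0\in K$ outside
$\bigcup_{n\geq 0} f^n(E)$.
\end{enumerate}
\end{mthm}

For example, if $K=\QQ$ and $f(z)=z^2+z+1$, then we may take $N=14$.
Statement~(2) implies that if $x_0\notin E\cup f(K)$, then no $f^n(z)-x_0$ has more
than $2d$ irreducible factors. One cannot replace ``four'' by ``one'' in general, since for
$f(z)=z^2+c$ and $x_0=c-4w^2(w^2+c)$, we have
\[ f^2(z)-x_0=(z^2+2wz+c+2w^2)(z^2-2wz+c+2w^2). \]
For $z^d+c$ with $d$ prime to $6$, however, irreducibility at the first level implies
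stability with only finitely many exceptions; see Corollary~\ref{cor:coprime}.
Statement~(3) also gives Sookdeo's conjecture on integral points in backward orbits
outside finitely many orbits; see Corollary~\ref{cor:Sookdeo}.

The Main Theorem falls short of the full conjecture of Jones and Levy for these polynomials,
which predicts that only periodic points need to be excluded in statement~(3).
Our set $E$ comes from Faltings's theorem, and we do not determine it.
We do show that if a given pair $(f,x_0)$ is eventually stable, then
a finite computation proves it; see Corollary~\ref{cor:algorithm}.
We also make no claim about the index of $G_\infty$.
Nothing in this paper depends on the $abc$ or Vojta conjectures.

Basilica reduction is used only to prove the conclusion of the following conjecture.
Thus, the conjecture would extend the Main Theorem to every polynomial with no critical relations.

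\begin{conj}
\label{conj:finite}
Let $f\in K[z]$ have degree at least $2$ and no critical relations. For each $D\geq 1$, there is an integer $N(D)$
such that for every $y\in\Kbar$ with $[K(y):K]\leq D$, if $f^{N(D)}(z)-y$ is irreducible
over $K(y)$, then $(f,y)$ is stable over $K(y)$.
\end{conj}

The paper is organized in five sections.
In Section~\ref{sec:zeta}, we work over a local field and show that if $f(z)-\alpha$ is reducible
for every node $\alpha$ at a high level of the tree, then the ground field
contains a root of unity of large order.
In Section~\ref{sec:test}, we deduce statement~(1), along with its analogue for algebraic root points.
In Section~\ref{sec:curves}, we bound from below the genus of the curves that parametrize
Galois-stable subtrees. Section~\ref{sec:mainproof} combines these results
to prove statements~(2) and~(3).
In Section~\ref{sec:examples}, we verify our hypotheses for the two families listed above.

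\section{Forcing roots of unity}
\label{sec:zeta}
The following notation is in force throughout this section.
\begin{tabbing}
\hspace{8mm} \= \hspace{12mm} \= \kill
\> $\mu_m$: \> the group of $m$-th roots of unity \\
\> $L$: \> a finite extension of $\QQ_\ell$ containing $\mu_{2d}$, where $\ell\nmid d$ \\
\> $f$: \> a monic polynomial of degree $d$ over the ring of integers of $L$, \\
\> \> with reduction $z^d+\bar c$, where $c:=f(0)$ \\
\> $r$: \> the exact period of $0$ under $z^d+\bar c$, assumed to satisfy $2\leq r<\infty$ \\
\> $V$: \> the group $\Lbar^\times/\{u\in\Lbar : |u-1|<1\}$ \\
\> $[x]$: \> the class in $V$ of $x\in\Lbar^\times$ \\
\> $H_y$: \> the group $\Gal(\Lbar/L(y))$, for $y\in\Lbar$
\end{tabbing}
The group $\Gal(\Lbar/L)$ acts on $V$. If $\ell\nmid m$, then $\zeta\mapsto[\zeta]$ is a
Galois-equivariant isomorphism from $\mu_m$ onto the $m$-torsion of $V$, and we identify these two groups.

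We will twice use the following elementary fact. If $p$ is a prime and
$P\geq 1$ is an integer with $P\equiv 1\pmod p$, and with $P\equiv 1\pmod 4$ if $p=2$, then
\begin{equation}
\label{eq:LTE}
\ord_p\big(1+P+\cdots+P^{j-1}\big)=\ord_p(j) \quad\text{for all } j\geq 1.
\end{equation}

Call $y\in\Lbar$ \emph{ordinary} unless $|y|\leq 1$ and the reduction $\bar y$ belongs
to the periodic cycle of $0$. Preimages of ordinary points are ordinary.
Since the cycle contains both $0$ and $\bar c$, every ordinary point $y$
satisfies $|y|\geq 1$ and $|y-c|\geq 1$.

\begin{lemma}
\label{lem:ordinary}
Let $y\in\Lbar$.
\begin{enumerate}
\item The set $f^{-2}(y)$ contains an ordinary point.
\item If $y$ is ordinary, then $u\mapsto[u]$ is a bijection from $f^{-1}(y)$ to the
set of the $d$ distinct $d$-th roots of $[y-c]$ in $V$.
\item If $y$ is ordinary, then
$\displaystyle \prod_{\alpha\in f^{-(r-1)}(y)} [\alpha-c]=\big[(-1)^{d+1}y\big]$.
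\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\bar y$ lies in the cycle. If $\bar y\neq\bar c$, then the points of
$f^{-1}(y)$ reduce to the $d$ distinct roots of $z^d+\bar c-\bar y$. Only one of these
lies in the cycle, so already $f^{-1}(y)$ contains an ordinary point. If $\bar y=\bar c$, then
every point of $f^{-1}(y)$ reduces to $0$, which differs from $\bar c$ because $r\geq 2$.
The previous case applies to any such point.

(2) Choose $w\in\Lbar$ with $w^d=y-c$. Since $|w|\geq 1$, the monic polynomial
$w^{-d}(f(wz)-y)$ has integral coefficients and reduces to $z^d-1$. Hence the classes of
the roots of $f(z)-y$ are the elements $\zeta[w]$ for $\zeta\in\mu_d$, each occurring once.

(3) By~(2), the monic polynomial $f^{r-1}(z)-y$ has $d^{r-1}$ distinct roots. Evaluating it at $c$ gives
\[ \prod_{\alpha\in f^{-(r-1)}(y)} (c-\alpha)=f^{r}(0)-y. \]
The right side has class $[-y]$, because $|f^r(0)|<1\leq |y|$. Since $d^{r-1}\equiv d\pmod 2$,
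the formula follows.
\end{proof}

\begin{defin}
\label{def:divisible}
Let $m\geq 1$. An ordinary point $y$ is \emph{$m$-divisible} if $[y-c]$ has
an $m$-th root in $V$ that is fixed by $H_y$.
\end{defin}

Reducibility gives a small amount of divisibility, by Kummer theory.

\begin{lemma}
\label{lem:start}
Let $0<e<d$, and let $p$ be a prime dividing $d/\gcd(d,e)$. If $\alpha$ is ordinary and
$f(z)-\alpha$ has a factor of degree $e$ over $L(\alpha)$, then $\alpha$ is $p$-divisible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ordinary}(2) and the fact that $\mu_d\subseteq L$, there is a homomorphism
$\chi:H_\alpha\to\mu_d$ such that $[\sigma u]=\chi(\sigma)[u]$ for all $\sigma\in H_\alpha$
and $u\in f^{-1}(\alpha)$. Every orbit of $H_\alpha$ on $f^{-1}(\alpha)$ therefore has
size $|\chi(H_\alpha)|$. This number divides both $d$ and $e$, and hence it divides $d/p$.
Thus $[u]^{d/p}$ is fixed by $H_\alpha$, and its $p$-th power is $[\alpha-c]$.
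\end{proof}

The main point is that divisibility grows each time we descend $r$ levels of the tree.

\begin{lemma}
\label{lem:descend}
Let $p$ be a prime dividing $d$, let $s\geq 1$, and let $y$ be ordinary.
Suppose that every point of $f^{-r}(y)$ is $p^s$-divisible. Then $y$ is $p^{s+1}$-divisible,
and $\mu_{p^{s+1}}\subseteq L(y)$.
\end{lemma}

\begin{proof}
Write $d=p^a d_0$ with $p\nmid d_0$, so that $a\geq 1$, and set $m:=p^s d$.

\medskip

\textbf{Step 1}.
The stabilizer in $H_y$ of a point $\alpha\in f^{-r}(y)$ is $H_\alpha$. For one $\alpha$
in each $H_y$-orbit, choose a $p^s$-th root of $[\alpha-c]$ fixed by $H_\alpha$,
and transport it to the rest of the orbit. We obtain elements $Y_\alpha\in V$ with
\[ Y_\alpha^{p^s}=[\alpha-c] \quad\text{and}\quad \sigma Y_\alpha=Y_{\sigma\alpha}
\quad\text{for all } \alpha\in f^{-r}(y) \text{ and } \sigma\in H_y . \]
For each $u\in f^{-1}(y)$, define $W_u:=\prod_{\alpha\in f^{-(r-1)}(u)} Y_\alpha$.
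By Lemma~\ref{lem:ordinary}, we have
\begin{equation}
\label{eq:W}
\sigma W_u=W_{\sigma u}, \qquad W_u^{p^s}=\big[(-1)^{d+1}u\big], \qquad W_u^{m}=[y-c].
\end{equation}
In particular, the $d$ elements $W_u^{p^s}$ are distinct.

\medskip

\textbf{Step 2}.
We claim that $H_y$ fixes each $W_u^{d_0}$. Let $\sigma\in H_y$. Since $\sigma$ fixes $W_u^m$,
we have $\sigma W_u=\xi W_u$ for some $\xi\in\mu_m$. Choose an integer $P\geq 1$ such that
$\sigma$ acts on $\mu_{2m}$ as the $P$-th power map. Then $P\equiv 1\pmod{2d}$, and
\[ \sigma^j W_u=\xi^{1+P+\cdots+P^{j-1}}\,W_u \quad\text{for all } j\geq 1. \]
Every prime factor of $m$ divides $d$, so equation~\eqref{eq:LTE} shows that
$\sigma^jW_u/W_u$ has the same order as $\xi^j$.

Suppose that $p$ divides the order of $\xi$. Then we can choose $j$ so that
$W_{\sigma^j u}/W_u$ has order exactly $p$. Since $s\geq 1$, the elements $W_{\sigma^j u}$
and $W_u$ have the same $p^s$-th power. Hence $\sigma^j u=u$, and their quotient is $1$,
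a contradiction. The order of $\xi$ is therefore prime to $p$, so it divides $d_0$.
This proves the claim.

\medskip

\textbf{Step 3}.
By equations~\eqref{eq:W} and Step~2, the element $W_u^{d_0}$ is an $H_y$-fixed $p^{s+a}$-th root of $[y-c]$.
Thus, $y$ is $p^{s+1}$-divisible. Finally, choose $u,u'\in f^{-1}(y)$ so that $[u']/[u]$ has order $d$.
The element $(W_{u'}/W_u)^{d_0}$ is fixed by $H_y$, and its $p^s$-th power is
$([u']/[u])^{d_0}$, which has order $p^a>1$. It is therefore a root of unity of order $p^{s+a}$
lying in $L(y)$.
\end{proof}

\begin{thm}
\label{thm:local}
Let $0<e<d$, let $p$ be a prime dividing $d/\gcd(d,e)$, let $j\geq 0$, and let $y\in\Lbar$ be ordinary.
Suppose that for every $\alpha\in f^{-jr}(y)$, the polynomial $f(z)-\alpha$ has a factor of
degree $e$ over $L(\alpha)$. Then $\mu_{p^{j+1}}\subseteq L(y)$.
\end{thm}

\begin{proof}
The case $j=0$ holds because $\mu_d\subseteq L$. For $j\geq 1$, Lemma~\ref{lem:start} says that every point of $f^{-jr}(y)$
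is $p$-divisible. By Lemma~\ref{lem:descend} and induction on $s$, every point of $f^{-(j-s)r}(y)$
is $p^{s+1}$-divisible, for $0\leq s\leq j-1$. One more application of Lemma~\ref{lem:descend}, to
$y$ itself, finishes the proof.
\end{proof}

\begin{remark}
\label{rem:credit}
For $f(z)=z^2-1$, Lemma~\ref{lem:ordinary}(3) is the identity of \cite[Lemma~1.1]{Basilica},
and the products $W_u$ are those of \cite[Lemma~1.2]{Basilica}. That construction was extended
to other maps with periodic critical points in \cite{HamJon} and \cite[Lemma~3.1]{BGJT2}.
In those papers, it places roots of unity in the field generated by the tree.
Here we have used reducibility at the top level to make all choices equivariantly,
which forces the roots of unity down into the ground field.
For related restrictions on how iterates can factor over finite fields, see \cite{GXB}.
\end{remark}

\section{A finite test for stability}
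\label{sec:test}
Now let $f\in K[z]$ have basilica reduction, and let $L$ be as in the definition of that term.
Enlarge $L$, if necessary, so that it contains $\mu_{2d}$. Let $q$ be the
cardinality of its residue field, and let $r\geq 2$ be the period of $0$ under $z^d+\bar c$.
For each $D\geq 1$, define
\begin{equation}
\label{eq:Ndef}
N(D):=\big\lceil 1+r\log_2\big(q\,d^{r+1}D\big)\big\rceil .
\end{equation}
Statement~(1) of the Main Theorem is the case $D=1$ of the following result.

\begin{thm}
\label{thm:test}
Let $y\in\Kbar$ with $[K(y):K]\leq D$. If $f^{N(D)}(z)-y$ is irreducible over $K(y)$,
then $f^n(z)-y$ is irreducible over $K(y)$ for every $n\geq 1$.
\end{thm}

\begin{proof}
Suppose not. If one of the polynomials $f^n(z)-y$ is reducible, then so are all later ones.
Hence there is some $n\geq N(D)$ such that $f^n(z)-y$ is irreducible over $K(y)$, but
$f^{n+1}(z)-y$ is not. For $\alpha\in f^{-n}(y)$, comparing degrees shows that
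$f(z)-\alpha$ has a factor over $K(\alpha)$ of some degree $e$ with $0<e<d$.
The points $\alpha$ are all conjugate over $K(y)$, so the same $e$ works for all of them.
Fix a prime $p$ dividing $d/\gcd(d,e)$.

Embed $\Kbar$ in $\Lbar$ over $K$. Then $[L(y):L]\leq D$, and
$f(z)-\alpha$ has a factor of degree $e$ over $L(\alpha)$ for every $\alpha\in f^{-n}(y)$.
Both statements are preserved by an affine change of coordinate over $L$,
so we may assume that we are in the setting of Section~\ref{sec:zeta}.

Write $n=jr+i$, where $j\geq 0$ and $2\leq i\leq r+1$. By Lemma~\ref{lem:ordinary}(1), there is an
ordinary point $y'\in f^{-i}(y)$. Since $f^{-jr}(y')\subseteq f^{-n}(y)$,
Theorem~\ref{thm:local} gives $\mu_{p^{j+1}}\subseteq L(y')$.
Let $h$ be the residue degree of $L(y')/L$. Then $h\leq d^{r+1}D$, and $p^{j+1}$ divides $q^h-1$.

Because $\mu_{2d}\subseteq L$ and $p\neq\ell$, we have $q\equiv 1\pmod p$, with $q\equiv 1\pmod 4$ if $p=2$.
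By equation~\eqref{eq:LTE}, then, $\ord_p(q^h-1)=\ord_p\big((q-1)h\big)$. It follows that
\[ 2^{j+1}\leq p^{j+1}\leq (q-1)h<q\,d^{r+1}D. \]
Therefore $n\leq (j+1)r+1<N(D)$, a contradiction.
\end{proof}

\begin{remark}
The bound $N(D)$ depends only on the reduction of $f$, and not on the height of $f$ or of $y$.
For instance, if $c\in\QQ$ is congruent to $-1$ in $\ZZ_3/3\ZZ_3$, then $z^2+c$ reduces modulo $3$ to the basilica
polynomial. We may take $L=\QQ_3(\mu_4)$, $q=9$, and $r=2$, which gives $N(1)=14$.
This applies to $z^2+z+1$, which is conjugate over $\QQ$ to $z^2+5/4$.
\end{remark}

\begin{cor}
\label{cor:algorithm}
Let $f\in K[z]$ have basilica reduction, with $q$ and $r$ given.
There is an algorithm that decides, for any $x_0\in K$, whether $(f,x_0)$ is stable over $K$.
There is also a procedure that halts if and only if $(f,x_0)$ is eventually stable over $K$,
and that in this case returns the maximum number of irreducible factors of $f^n(z)-x_0$.
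\end{cor}

\begin{proof}
For the first statement, factor $f^{N(1)}(z)-x_0$. For the second, take $m=1,2,3,\ldots$ in turn,
and use Theorem~\ref{thm:test} to decide whether $(f,y)$ is stable over $K(y)$ for every
$y\in f^{-m}(x_0)$. This condition holds exactly when $g\circ f^n$ is irreducible for every $n\geq 0$ and every
irreducible factor $g$ of $f^m(z)-x_0$, that is, exactly when the number of factors
stops growing at level $m$.
\end{proof}

\section{Curves of subtrees}
\label{sec:curves}
In this section, $f\in K[z]$ is any polynomial of degree $d\geq 2$ with no critical relations.
A factor of $f^n(z)-x_0$ determines a Galois-stable subtree of the preimage tree.
As is usual in the study of reducible fibers (see \cite{KN}), we parametrize such
subtrees by curves and estimate the genus with the Riemann--Hurwitz formula.
We need an estimate that covers every possible shape of subtree.

Fix $n\geq 1$. Let $t$ be transcendental over $\Kbar$, let $T_n$ be the $d$-ary tree whose $i$-th level
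is $f^{-i}(t)$ for $0\leq i\leq n$, and let
\[ \Omega:=\Kbar\big(f^{-n}(t)\big) \quad\text{and}\quad G:=\Gal\big(\Omega/\Kbar(t)\big). \]
The group $G$ is transitive on each level of $T_n$, because $f^i(z)-t$ is irreducible over $\Kbar(t)$.
We call the $d$ nodes directly above a given node its \emph{children}.

\begin{defin}
\label{def:type}
Let $d_1,\ldots,d_n\in\{1,\ldots,d\}$. A \emph{subtree of type $(d_1,\ldots,d_n)$} is a subtree $Z$
containing the root such that for $1\leq i\leq n$, every node of $Z$ at level $i-1$ has exactly
$d_i$ children in $Z$. For such a type, define
\[ \rho_i:=\frac{d_1\cdots d_i}{d^i} \quad (0\leq i\leq n)
\qquad\text{and}\qquad k:=\frac{\rho_1}{\rho_n}=\prod_{i=2}^n\frac{d}{d_i}. \]
The type is \emph{sparse} if $d_1\geq 2$ and $k\geq 5$.
\end{defin}

Thus, $Z$ contains a proportion $\rho_i$ of the nodes at level $i$. If $y\in Z$ is at level $1$,
then $Z$ contains a proportion $1/k$ of the level-$n$ nodes above $y$.

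The next lemma is essentially the description of inertia used in \cite{Odoni} and \cite{JKMT}.

\begin{lemma}
\label{lem:inertia}
Let $1\leq i\leq n$, and let $u$ be a node at level $i-1$. For each critical value $v$ of $f$,
one can choose a generator $\sigma_{u,v}$ of an inertia subgroup of $G$ over $t=f^{i-1}(v)$,
in such a way that the group $A_u$ generated by the $\sigma_{u,v}$ satisfies:
\begin{enumerate}
\item $A_u$ fixes every node that does not lie strictly above $u$, and
\item $A_u$ is transitive on the children of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_u\subseteq\Omega$ be the splitting field of $f(z)-u$ over the rational function field $\Kbar(u)$.
The finite branch points of $\Omega_u/\Kbar(u)$ are the critical values of $f$.
The fundamental group of a punctured complex plane is generated by one loop around each puncture, so
we can choose a place of $\Omega_u$ over each point $u=v$ such that the resulting inertia groups
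generate $\Gal(\Omega_u/\Kbar(u))$. Extend each of these places to a place $\mathfrak{P}_v$ of $\Omega$.
Then $\mathfrak{P}_v$ lies over $t=f^{i-1}(v)$. Let $\sigma_{u,v}$ generate its inertia group in $G$.

Suppose that a node at level $j$ reduces modulo $\mathfrak{P}_v$ to a critical value $v'$. Then
$f^j(v')=f^{i-1}(v)$, so $j=i-1$ and $v'=v$, since there are no critical relations.
On the other hand, if a node does not reduce to a critical value, then its children have distinct reductions.
By induction, the nodes at level $i-1$ have distinct reductions. Hence $u$ is the only node of $T_n$
that reduces to a critical value. Since $\sigma_{u,v}$ preserves reductions, it fixes the children of
every node other than $u$ that it fixes. Statement~(1) follows by induction on the level.

In particular, $\sigma_{u,v}$ fixes $u$, so it also generates the inertia group of $\mathfrak{P}_v$ over $\Kbar(u)$.
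Its restriction to $\Omega_u$ therefore generates the inertia group chosen above. Thus $A_u$ maps onto
$\Gal(\Omega_u/\Kbar(u))$, which is transitive on the children of $u$.
\end{proof}

\begin{thm}
\label{thm:genus}
Let $\calX$ be a $G$-orbit of subtrees of $T_n$ of a sparse type, and let $X\to\PP^1$ be the
corresponding connected cover of the $t$-line over $\Kbar$, of degree $|\calX|$.
Then $X$ has genus at least $2$.
\end{thm}

\begin{proof}
For $\sigma\in G$, let $\ind(\sigma)$ be $|\calX|$ minus the number of cycles of $\sigma$ on $\calX$.
If $g_X$ is the genus of $X$, the Riemann--Hurwitz formula says that
\begin{equation}
\label{eq:RH}
2g_X-2=-2|\calX|+\sum_{b\in\PP^1(\Kbar)}\ind(\sigma_b),
\end{equation}
where $\sigma_b$ generates any inertia group over $b$. A permutation $\sigma$ is a product of
$\ind(\sigma)$ transpositions, and adjoining a transposition to a permutation group lowers the
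number of orbits by at most one. Hence, for each node $u$ below level $n$,
\begin{equation}
\label{eq:orbits}
\sum_v \ind(\sigma_{u,v})\geq |\calX|-\#\{A_u\text{-orbits on }\calX\}.
\end{equation}
If $u$ is at level $i-1$, the left side is the total contribution $R_i$ of the points $b=f^{i-1}(v)$ to
the sum in equation~\eqref{eq:RH}. These points are distinct as $i$ and $v$ vary.
We estimate $R_i$ for $i\geq 2$ in Step~1, then $R_1$ in Step~2, and the contribution
of $b=\infty$ in Step~3.

For any node $u$, let $\calX_u:=\{Z\in\calX : u\in Z\}$. If $u$ is at level $j$, then
$|\calX_u|=\rho_j|\calX|$, by the transitivity of $G$ on that level.

\medskip

\textbf{Step 1}.
Let $u$ be at level $i-1$. The group $A_u$ preserves $\calX_u$. Each $Z\in\calX_u$ contains $d_i$
children of $u$, and by Lemma~\ref{lem:inertia}(2), the members of any $A_u$-orbit in $\calX_u$ together contain all $d$ of them.
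Every such orbit therefore has at least $d/d_i$ elements. By inequality~\eqref{eq:orbits}, we obtain
$R_i\geq (1-d_i/d)|\calX_u|=(\rho_{i-1}-\rho_i)|\calX|$, and hence
\begin{equation}
\label{eq:step1}
R_2+\cdots+R_n\geq(\rho_1-\rho_n)|\calX|.
\end{equation}

\medskip

\textbf{Step 2}.
For each node $y$ at level $1$, let $B_y$ be the group generated by all $A_u$ for which $u$
equals or lies above $y$. By Lemma~\ref{lem:inertia}, the group $B_y$ moves only nodes strictly above $y$,
and it is transitive on the level-$n$ nodes above $y$. As in Step~1, every $B_y$-orbit in $\calX_y$
has at least $k$ elements.

Suppose that $\sigma\in G$ satisfies $\sigma y=y'\neq y$. If $Z\in\calX_y$ is fixed by $\sigma$, then $y'\in Z$,
and the part of $Z$ above $y'$ is determined by the part above $y$. Thus, each $B_{y'}$-orbit in
$\calX_y\cap\calX_{y'}$ contains at most one subtree fixed by $\sigma$, and so
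\begin{equation}
\label{eq:fixed}
\#\{Z\in\calX_y : \sigma Z=Z\}\leq\frac{1}{k}\,|\calX_y\cap\calX_{y'}|.
\end{equation}

Let $A:=A_t$ be the group attached to the root, and let $\omega$ be its number of orbits on $\calX$.
We count the triples $(\sigma,Z,y)$ for which $\sigma\in A$ fixes $Z\in\calX$, and $y$ is a node of $Z$
at level $1$. By Burnside's lemma, there are $d_1\omega|A|$ of them. On the other hand, for any two nodes $y,y'$
at level $1$, exactly $|A|/d$ elements of $A$ map $y$ to $y'$. By inequality~\eqref{eq:fixed}, then,
\begin{align*}
d_1\omega|A| &\leq \frac{|A|}{d}\bigg(\sum_y|\calX_y|+\frac1k\sum_{y\neq y'}|\calX_y\cap\calX_{y'}|\bigg)\\
&=\frac{|A|}{d}\bigg(d_1+\frac{d_1(d_1-1)}{k}\bigg)|\calX|,
\end{align*}
where the second sum is over ordered pairs. Combined with inequality~\eqref{eq:orbits}, this gives
\begin{equation}
\label{eq:step2}
R_1\geq\bigg(1-\frac1d-\frac{d_1-1}{dk}\bigg)|\calX|.
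\end{equation}

\medskip

\textbf{Step 3}.
Since $f^n$ is a polynomial, an inertia generator $\tau$ over $\infty$ acts on level $n$ as a $d^n$-cycle.
A subtree $Z\in\calX$ is determined by its set $Z_n$ of level-$n$ nodes. If the cycle of $\tau$ through $Z$
has length $\lambda$, then $\lambda$ divides $d^n$, and $\lambda\rho_n\geq 1$ because the translates of $Z_n$ cover level $n$.
If $\lambda\rho_n=1$, then $Z_n$ is a $\tau^\lambda$-stable set of $d^n/\lambda$ nodes, so it is a single cycle of
$\tau^\lambda$. All such sets are translates of one another. Thus, at most one cycle of $\tau$ on $\calX$ has length exactly $1/\rho_n$.

Because $d_1\geq 2$, any $Z\in\calX$ contains two nodes $y\neq y'$ at level $1$. Its orbit under
$B_y\times B_{y'}$ lies in $\calX_y$ and has at least $k^2$ elements. Hence
$|\calX|\geq k^2/\rho_1=k/\rho_n>1/\rho_n$. It follows that some cycle of $\tau$ is longer than $1/\rho_n$, and therefore
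\begin{equation}
\label{eq:step3}
\ind(\tau)>(1-\rho_n)|\calX|.
\end{equation}

\medskip

\textbf{Step 4}.
Substitute inequalities~\eqref{eq:step1}, \eqref{eq:step2}, and~\eqref{eq:step3} into equation~\eqref{eq:RH},
using $\rho_1=d_1/d$ and $\rho_n=d_1/(dk)$. We find that
\[ \frac{2g_X-2}{|\calX|}>\rho_1-2\rho_n-\frac1d-\frac{d_1-1}{dk}
=\frac{(d_1-1)k-(3d_1-1)}{dk}. \]
Since $k\geq 5$ and $d_1\geq 2$, the last numerator is at least $2d_1-4\geq 0$. Thus, $g_X\geq 2$.
\end{proof}

\begin{cor}
\label{cor:Faltings}
For each sparse type $(d_1,\ldots,d_n)$, there are only finitely many $x_0\in K$
for which there are points $y_0=x_0,y_1,\ldots,y_n\in\Kbar$ satisfying
\[ f(y_i)=y_{i-1}\quad\text{and}\quad [K(y_i):K(y_{i-1})]=d_i \quad\text{for } 1\leq i\leq n. \]
\end{cor}

\begin{proof}
Let $U$ be the affine line over $K$ with the finitely many critical values of $f^n$ removed.
The \'etale fundamental group of $U$ acts on $T_n$, and hence on the finite set of subtrees of the given type.
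This action defines a finite \'etale cover $Y\to U$ over $K$. Its geometric fiber over $x_0\in U(K)$ is,
as a Galois set, the set of subtrees of that type in the tree of preimages of $x_0$.
If $y_0,\ldots,y_n$ are as in the statement, then their conjugates over $K$ form a Galois-stable
subtree of type $(d_1,\ldots,d_n)$. Thus, $x_0$ lies in the image of $Y(K)$.

By Theorem~\ref{thm:genus}, every geometric component of $Y$ has genus at least $2$.
Applying Faltings's theorem \cite{Faltings} over a number field where all of these components
are defined, we conclude that $Y(K)$ is finite.
\end{proof}

\section{Bounding the number of factors}
\label{sec:mainproof}
There are infinitely many sparse types, so Corollary~\ref{cor:Faltings} alone does not give a
finite exceptional set. The role of Theorem~\ref{thm:test} is to show that finitely many types suffice.

\begin{proof}[Proof of statements~\textup{(2)} and~\textup{(3)} of the Main Theorem]
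\textbf{Step 1}.
We first define $E$. With $N(D)$ as in equation~\eqref{eq:Ndef}, set
\[ m_0:=1 \quad\text{and}\quad m_{j+1}:=m_j+N\big(d^{m_j}\big) \quad\text{for } j\geq 0. \]
Choose $J\geq 1$ with $(d/(d-1))^J\geq 5$. There are only finitely many sparse types $(d_1,\ldots,d_n)$ with $n\leq m_J$.
Let $E$ be the union of the finite sets given by Corollary~\ref{cor:Faltings} for these types,
together with the set of periodic points of $f$ in $K$. The latter set is finite by Northcott's theorem,
so $E$ is finite.

\medskip

\textbf{Step 2}.
Let $x_0\in K\smallsetminus E$, and let $y_0=x_0,y_1,y_2,\ldots$ be a sequence in $\Kbar$ with $f(y_i)=y_{i-1}$
and $y_1\notin K$. Define
\[ d_i:=[K(y_i):K(y_{i-1})] \quad\text{and}\quad k_n:=\prod_{i=2}^n\frac{d}{d_i}. \]
We claim that $k_n<5$ for all $n$.

Let $n_1<n_2<\cdots$ be the finite or infinite list of all indices $i\geq 2$ for which $d_i<d$, and set $n_0:=1$.
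Suppose that $n_{j+1}$ exists, and let $y:=y_{n_j}$, so that $[K(y):K]\leq d^{n_j}$.
The polynomial $f^i(z)-y$ is irreducible over $K(y)$ for $i<n_{j+1}-n_j$, and it is reducible for $i=n_{j+1}-n_j$.
By Theorem~\ref{thm:test}, we must have
\[ n_{j+1}\leq n_j+N\big(d^{n_j}\big). \]
Since $N$ is nondecreasing, it follows by induction that $n_j\leq m_j$ whenever $n_j$ exists.

If the claim is false, let $n$ be the least index with $k_n\geq 5$. Then $n=n_j$ for some $j\geq 1$, and
\[ \Big(\frac{d}{d-1}\Big)^{j-1}\leq k_{n-1}<5. \]
Hence $j\leq J$, and $n\leq m_J$. Moreover $d_1\geq 2$, because $y_1\notin K$. Thus $(d_1,\ldots,d_n)$ is one of
the sparse types used in Step~1, contradicting our assumption that $x_0\notin E$.

\medskip

\textbf{Step 3}.
Let $x_0$ and $g$ be as in statement~(2). Every root of $g\circ f^n$ is the term $y_{n+1}$ of a sequence
as in Step~2, with $d_1=\deg g$. Its degree over $K$ is
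\[ d_1\cdots d_{n+1}=\frac{d^n\deg g}{k_{n+1}}>\frac15\deg\big(g\circ f^n\big). \]
Therefore, $g\circ f^n$ has at most four irreducible factors, counted with multiplicity.

\medskip

\textbf{Step 4}.
Finally, suppose that $x_0\in K$ lies outside $\bigcup_{n\geq 0}f^n(E)$. The same is then true of every
$K$-rational iterated preimage of $x_0$. These preimages have bounded height, so there are only finitely
many. Each of them occurs at just one level of the tree, because $x_0$ is not periodic.
Hence there is a largest $m\geq 0$ for which $f^{-m}(x_0)$ meets $K$.

We prove eventual stability by induction on $m$. Up to a constant, $f^{n+1}(z)-x_0$ is the product of the polynomials
$g\circ f^n$, where $g$ ranges over the monic irreducible factors of $f(z)-x_0$, with multiplicity.
If $\deg g\geq 2$, then $g\circ f^n$ has at most four factors, by Step~3. If $g(z)=z-y$, which can happen
only if $m\geq 1$, then $g\circ f^n=f^n(z)-y$ has boundedly many factors, by the inductive hypothesis applied to $y$.
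\end{proof}

The next corollary uses Proposition~\ref{prop:unicritical} below, which says that the Main Theorem applies to $z^d+c$.

\begin{cor}
\label{cor:coprime}
Let $f(z)=z^d+c\in K[z]$ be non-PCF, with $\gcd(d,6)=1$. Then for all but finitely many $x_0\in K$,
if $f(z)-x_0$ is irreducible over $K$, then so is $f^n(z)-x_0$ for every $n\geq 1$.
\end{cor}

\begin{proof}
Let $x_0\notin E$, and suppose that $f^n(z)-x_0$ is irreducible but $f^{n+1}(z)-x_0$ is not, where $n\geq 1$.
For $y_n\in f^{-n}(x_0)$, the binomial $z^d-(y_n-c)$ is reducible over $K(y_n)$. Since $d$ is odd, Capelli's theorem
gives $y_n-c=w^p$ for some $w\in K(y_n)$ and some prime $p\mid d$. Taking $y_{n+1}$ to be a root of $z^{d/p}-w$,
we obtain $k_{n+1}\geq p\geq 5$. This contradicts Step~2 of the preceding proof.
\end{proof}

Let $S$ be a finite set of places of $K$ containing the archimedean ones. A point $y\in\Kbar$ is
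\emph{$S$-integral relative to} $\gamma\in\PP^1(K)$ if $y$ and $\gamma$ have distinct reductions at every prime of
$K(y)$ that does not lie over $S$. Sookdeo \cite[Conjecture~1.2]{Sookdeo} conjectured that if $\gamma$ is not preperiodic,
then any backward orbit contains only finitely many such points. He proved this for the backward orbit of $x_0$ whenever $(f,x_0)$ is
eventually stable; see \cite[Theorems~2.5 and~2.6]{Sookdeo} or \cite[Theorem~3.1]{JL}.
Statement~(3) therefore has the following consequence.

\begin{cor}
\label{cor:Sookdeo}
Let $f\in K[z]$ have basilica reduction and no critical relations, and let $x_0\in K$ lie outside
$\bigcup_{n\geq 0}f^n(E)$. For every $S$ as above and every non-preperiodic $\gamma\in\PP^1(K)$,
only finitely many points of $\bigcup_{n\geq 0}f^{-n}(x_0)$ are $S$-integral relative to $\gamma$.
\end{cor}

\section{Polynomials with basilica reduction}
\label{sec:examples}
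It remains to check that the two families named in the introduction satisfy the hypotheses of the Main Theorem.

\begin{prop}
\label{prop:unicritical}
Let $f\in K[z]$ be conjugate over $\Kbar$ to $z^d+c$. If $f$ is not PCF, then it has basilica reduction
and no critical relations. If $c\neq 0$ and the critical point is periodic, then $f$ has basilica reduction.
\end{prop}

\begin{proof}
Neither property is affected by a finite extension of $K$ or by affine conjugation, so assume that $f(z)=z^d+c$,
where $c\neq 0$. Let $S$ consist of the archimedean places, the primes dividing $d$, and the primes at which $c$
is not a unit. Suppose that some prime $\mathfrak{p}\notin S$ divides $f^n(0)$ for some $n\geq 1$. Then modulo
$\mathfrak{p}$, the point $0$ is periodic but not fixed, so $f$ has basilica reduction, with $L$ the completion of $K$ at $\mathfrak{p}$.

If $0$ is periodic, then every $\mathfrak{p}\notin S$ will do. If $f$ is not PCF and there is no such
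$\mathfrak{p}$, then $f^n(0)$ is an $S$-unit for every $n\geq 1$. The identity
\[ \frac{f^{n+1}(0)}{c}-\frac{f^n(0)^d}{c}=1 \]
then yields infinitely many solutions to the $S$-unit equation, which is impossible
by the theorem of Siegel and Mahler \cite[Chapter~5]{BG}.
Finally, $c$ is the only critical value, so if its orbit is infinite, there are no critical relations.
\end{proof}

A suitable prime $\mathfrak{p}$ can be found by factoring $f^2(0),f^3(0),\ldots$ in turn. By
Corollary~\ref{cor:algorithm}, then, there is a single algorithm that decides stability
for all non-PCF unicritical polynomials and all root points, over all number fields.

\begin{prop}
\label{prop:cubic}
Let $f(z)=z^3+az+b\in\QQ[z]$. Suppose that there is an odd prime $\ell\equiv 2\pmod 3$ with
$\ord_\ell(a)=1$ and $\ord_\ell(b)=0$. Then over any number field, $f$ has basilica reduction and no critical relations.

Moreover, when the monic cubic polynomials in $\ZZ[z]$ are ordered by the largest absolute value of their
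coefficients, those that are conjugate over $\QQ$ to such an $f$ have density one.
\end{prop}

\begin{proof}
The reduction $z^3+\bar b$ permutes $\FF_\ell$, because $3\nmid\ell-1$. Hence $0$ is periodic modulo $\ell$,
and it is not fixed, because $\bar b\neq 0$. Thus, $f$ has basilica reduction.

The critical points of $f$ are $\pm\gamma$, where $\gamma^2=-a/3$. Since $\ord_\ell(\gamma^2)=1$, they are
irrational and conjugate over $\QQ$. Write $f^n(\pm\gamma)=u_n\pm w_n\gamma$, where $u_n,w_n\in\QQ$ are
$\ell$-integral. Then $u_1=b$ and $w_1=2a/3$, and
\[ u_{n+1}\equiv u_n^3+b \pmod{\ell} \quad\text{and}\quad w_{n+1}=w_n\big(3u_n^2+w_n^2\gamma^2+a\big). \]
For $n\geq 1$ we have $\ell\mid w_n$, so the expression in parentheses has valuation $0$ if $\ell\nmid u_n$,
and valuation $1$ if $\ell\mid u_n$. The second case occurs infinitely often, since $0$ is periodic modulo $\ell$.
Hence every $w_n$ is nonzero, and $\ord_\ell(w_n)\to\infty$. It follows that $\gamma$ and $-\gamma$ have infinite
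orbits, and that $f^n(\gamma)\neq f^n(-\gamma)$ for all $n\geq 1$.

Now suppose that $f^m(\gamma)=f^n(-\gamma)$ with $m\neq n$. Galois conjugation gives $f^m(-\gamma)=f^n(\gamma)$ as well,
so we may assume that $m>n$. But then
\[ f^{2m-n}(\gamma)=f^m(-\gamma)=f^n(\gamma), \]
and $\gamma$ is preperiodic, a contradiction. Thus, there are no critical relations.

For the last statement, conjugating $z^3+a_2z^2+a_1z+a_0$ by a translation gives $z^3+az+b$, where
$a-a_1\in\ZZ[\frac13][a_2]$ and $b-a_0\in\ZZ[\frac13][a_1,a_2]$. For each prime $\ell\geq 5$, the map
$(a_2,a_1,a_0)\mapsto(a_2,a,b)$ is therefore a bijection of $(\ZZ/\ell^2\ZZ)^3$. The conditions
$\ord_\ell(a)=1$ and $\ord_\ell(b)=0$ hold on a proportion $\ell^{-1}(1-\ell^{-1})^2$ of these residue classes.
By the Chinese remainder theorem, for every $M$, the cubics that satisfy our hypothesis at no prime have upper density at most
\[ \prod_{\substack{5\leq\ell\leq M\\ \ell\equiv 2\ (\mathrm{mod}\ 3)}}
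\bigg(1-\frac1\ell\Big(1-\frac1\ell\Big)^2\bigg). \]
This product tends to $0$ as $M\to\infty$, because the sum of $1/\ell$ over the primes $\ell\equiv 2\pmod 3$ diverges.
\end{proof}

\end{document}
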